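\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\deb}{\stackrel{\mathcal{L}}{\longrightarrow}}

\begin{document}

\begin{center}
\Large\bf Maximal spacings in several dimensions\\ without smoothness assumptions
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Janson (1987) found the limit law and the almost sure fluctuations of the largest homothetic copy of a convex body that avoids a uniform sample. Aaron, Cholaquidis and Fraiman (2017) obtained the same limit law for H\"older densities that are bounded away from zero on a compact support with a thin boundary.

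Measuring each copy by its probability, we prove that in the plane Janson's theorem holds for every density and every convex body. We show that this is false in every higher dimension. There the theorem holds for balls under an upper bound on the density alone, and for all convex bodies under upper and lower bounds, with no continuity assumption. We also obtain an integral test for the upper fluctuations. As an application, we find the sharp modulus of continuity and the exact boundary condition for the theorem of Aaron, Cholaquidis and Fraiman.
\end{abstract}

\noindent{\it Key words}: maximal spacing, Gumbel law, distribution-free limit, random covering.

\section{Introduction}

The spacings of a sample on the line are the gaps between neighbouring observations; see \cite{pyke}. If each gap is measured by its probability, the probability integral transform reduces every continuous distribution to the uniform one. The Gumbel limit of the largest gap and its almost sure fluctuations \cite{dev81,deh82} are therefore distribution-free.

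In several dimensions there is no such reduction. Deheuvels \cite{deh83} gave strong bounds for the largest empty cube in a uniform sample. Janson \cite{jan87}, building on \cite{jan86}, replaced the cube by any convex body and found the limit law. Aaron, Cholaquidis and Fraiman \cite{acf} treated non-uniform samples by weighting the volume of an empty set with the density at its centre. They assumed a H\"older density, bounded below on a compact support whose boundary has box dimension less than $d$.

To our knowledge, \cite{acf} is still the most general result on the limit law for non-uniform samples. It has been applied to support estimation in \cite{rcsn}. Henze \cite{henze} proved the consistency of the spacings test of uniformity. Penrose \cite{pen23,pen26} obtained limit laws for $k$-spacings of uniform samples, and first-order strong laws and record asymptotics for non-uniform ones. Rough densities have been treated for a different statistic, the largest probability of a nearest-neighbour ball \cite{ghw,cho}, and in \cite{ghw} it is asked whether its limit law holds for every density. Those balls are centred at sample points, so the expected number of large ones does not depend on the density. The maximal spacing is a supremum over a continuum of centres, and no such identity is available.

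The purpose of this paper is to answer the same question for the maximal spacing. The answer is positive for $d=2$ and negative for $d\ge3$, where we give two sufficient conditions that involve no smoothness. Section 2 contains the definitions and the main theorem, which is proved in Appendix A. Section 3 gives the sharp form of the theorem of \cite{acf} and the counterexamples, which are proved in Appendix B.

\section{Main definitions and results}

Throughout, $d\ge2$. We write $|S|$, $\mathring S$ and $\partial S$ for the Lebesgue measure, interior and boundary of $S\subset\R^d$, and $\B(x,\rho)$ for a closed Euclidean ball. We fix a compact convex set $A$ with $|A|=1$ and barycentre at the origin. A \emph{copy} of $A$ is a set $x+rA$ with $r>0$, and $x$ is its centre. The vectors $X_1,X_2,\dots$ are iid with law $\mu$ and density $f$, and $\aleph_n=\{X_1,\dots,X_n\}$.

Let $\alpha_A>0$ be the constant of \cite[(2.4)]{jan87}. It equals $1$ for cubes and for the disc. Put
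$$b_n=\log n+(d-1)\log\log n+\log\alpha_A,$$
and let $U$ have the Gumbel law $\pr(U\le x)=\exp(-e^{-x})$.

\subsection{Known results and their extension}

\begin{definition}
For an open set $D\subset\R^d$ with $\mu(D)>0$, the maximal spacing in $D$ is
$$W_n=\sup\big\{\mu(x+rA):\ x+rA\subset D\setminus\aleph_n\big\}.$$
If $f$ is carried by a set $S$, the density-weighted maximal spacing of \cite{acf} is
$$V_n=\sup\big\{f(x)r^d:\ x+rA\subset S\setminus\aleph_n\big\}.$$
\end{definition}

The natural choices are $D=\mathring S$ and $D=\R^d$. In \cite{acf}, $f(x)r^d$ is introduced as an approximation of $\mu(x+rA)$. For uniform samples and $D=\mathring S$, we have $V_n=W_n$.

\begin{theorem}[Janson \cite{jan87}]\label{jan}
Let $\mu$ be uniform on a bounded set $S$ with $|\partial S|=0$. Then $nV_n-b_n\deb U$. Almost surely, $(nV_n-\log n)/\log\log n$ has lower limit $d-1$ and upper limit $d+1$.
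\end{theorem}

\begin{theorem}[Aaron, Cholaquidis and Fraiman \cite{acf}]\label{acf}
Let $f$ be H\"older continuous and bounded away from zero on its compact support $S$. Suppose that $\partial S$ can be covered by $O(\eps^{-\kappa})$ balls of radius $\eps$, for some $\kappa<d$. Then $nV_n-b_n\deb U$. Almost surely, all limit points of $(nV_n-\log n)/\log\log n$ lie in $[d-1,d+1]$.
\end{theorem}

Our main result is the following.

\begin{theorem}\label{main}
Assume one of these conditions.
\begin{itemize}
\item[(a)] $d=2$, with $f$ and $A$ arbitrary.
\item[(b)] $A$ is a ball and $(1+\|x\|)^{2d}f(x)$ is bounded.
\item[(c)] There is $L\ge1$ such that $f\le L\mu(B)/|B|$ a.e.\ on $B$, for every copy $B\subset D$.
\end{itemize}
Then
\begin{equation}\label{weak}
nW_n-b_n\deb U+\log\mu(D),
\end{equation}
\begin{equation}\label{strong}
\liminf_{n\to\infty}\frac{nW_n-\log n}{\log\log n}=d-1,\qquad
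\limsup_{n\to\infty}\frac{nW_n-\log n}{\log\log n}=d+1\qquad\text{a.s.}
\end{equation}
Moreover, for every positive non-decreasing sequence $(w_n)$,
\begin{equation}\label{test}
\pr(nW_n>w_n\text{ infinitely often})=
\begin{cases}0&\text{if }\sum_n w_n^de^{-w_n}<\infty,\\ 1&\text{otherwise.}\end{cases}
\end{equation}
\end{theorem}

For example, for any density in the plane, the largest probability $W_n$ of an empty disc satisfies $nW_n-\log n-\log\log n\deb U$.

Condition (b) covers all bounded densities with bounded support, and the Gaussian densities. Condition (c) holds if $f$ is bounded above and away from zero on $D$, whatever the shape of $D$. It also allows zeros. For instance, it holds if $f$ agrees on $D$ with a polynomial, because all norms on polynomials of a given degree are equivalent.

\begin{remark}
Half of the theorem needs no hypothesis. The proof shows, for all $d$, $f$ and $A$, that $\limsup_n\pr(nW_n-b_n\le x)\le\exp(-\mu(D)e^{-x})$, and that the two limits in \eqref{strong} are at least $d-1$ and $d+1$.
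\end{remark}

\section{Sharpness of the hypotheses}

\subsection{The density-weighted spacing}

The statistic $V_n$ uses pointwise values of $f$, so it does require some continuity. Let $\omega_f(\delta)=\sup\{|f(x)-f(y)|:x,y\in S,\ \|x-y\|\le\delta\}$. The next result contains Theorem \ref{acf}.

\begin{theorem}\label{plug}
\begin{itemize}
\item[(i)] Let $f$ be bounded away from zero on its compact support $S$, where $\mathring S\ne\emptyset$, and let $\omega_f(\delta)=o(1/\log(1/\delta))$ as $\delta\to0$. Then \eqref{weak}, \eqref{strong} and \eqref{test} hold for $V_n$, with $D=\mathring S$. In particular, $nV_n-b_n\deb U$ if and only if $|\partial S|=0$.
\item[(ii)] There is a density on $S=[0,1]^d$, with $1/2\le f\le3/2$ and $\omega_f(\delta)=O(1/\log(1/\delta))$, for which $nV_n-b_n$ does not converge in law to $U$.
\end{itemize}
\end{theorem}

\subsection{Counterexamples in higher dimensions}

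Case (a) of Theorem \ref{main} does not extend to any $d\ge3$, and case (b) does not extend to all convex bodies. Even the first-order relation $nW_n\sim\log n$ can fail.

\begin{theorem}\label{counter}
Let $D=(0,1)^d$.
\begin{itemize}
\item[(i)] If $d\ge3$ and $A$ is a ball, there is a density on $D$ with $f\ge1/2$ such that $\limsup_n\pr(nW_n>\theta\log n)=1$ for every $\theta<2$.
\item[(ii)] If $d\ge4$ and $A=[-1/2,1/2]^d$, there is a bounded positive density on $D$ for which the same holds for every $\theta<7/6$.
\end{itemize}
\end{theorem}

We do not characterize the densities for which \eqref{weak} holds when $d\ge3$. In particular, we leave open the case of bounded densities and general $A$ in dimension three.

\section{Appendix A}

This appendix proves Theorem \ref{main}. We first show that, for any density, most copies of a given small mass see an almost constant density in every shell around their boundary. Next we show that these regular copies produce Janson's law. Finally we show that the other copies are negligible. Only this last step uses (a), (b) or (c). The letters $c,C$ denote positive constants that do not depend on $n$.

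\subsection{Preliminary lemmas}

Fix $R\ge1$ with $\B(0,1/R)\subset A\subset\B(0,R)$, and let $\|y\|_A=\min\{r\ge0:y\in rA\}$. Let $\mathbf n(u)$ be the outer unit normal and $du$ the surface measure on $\partial A$. Put
$$p(u)=\frac{\mathbf n(u)}{\langle u,\mathbf n(u)\rangle},\qquad \nu(du)=\frac1d\langle u,\mathbf n(u)\rangle\,du .$$
Then $\nu$ is a probability measure, $\int p\,d\nu=0$, and $\langle p(u),a\rangle\le1$ for $a\in A$.

For $0<t<1$, let $r_t(x)$ be the least $r$ with $\mu(x+rA)=t$, and let $B_t(x)=x+r_t(x)A$. For $a\in A$ and $s\ge0$ we have $x+rA\subset x-sa+(r+s)A$, so $r_t(x-sa)\le r_t(x)+s$. Hence $r_t$ is $R$-Lipschitz. Also, the map $T_a(x)=x+r_t(x)a$ is monotone on each line parallel to $a$, with derivative
$$J_a=1+\langle\nabla r_t,a\rangle\ge1-\|a\|_A\ge0 .$$
Changing variables on each such line gives, for $\phi\ge0$ and $F$ a ball or $\R^d$,
\begin{equation}\label{cov}
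\int_F\phi(T_ax)J_a(x)\,dx=\int_{T_aF}\phi .
\end{equation}

For a copy $B=x+rA$, define its mean density and its shells by
$$\lambda(B)=\mu(B)/|B|,\qquad \Sigma_s(B)=\{y:\ |\,\|y-x\|_A-r|\le sr\}.$$
Write $\lambda_t(x)=\lambda(B_t(x))$ and $\varphi_t(x)=\int_Af(T_ax)J_a(x)\,da$. From \eqref{cov} and $\int_Aa\,da=0$ we get
\begin{equation}\label{phi}
\int\varphi_t\le1,\qquad
|\varphi_t(x)-\lambda_t(x)|\le\frac{R^2\lambda_t(x)}{t}\int_{B_t(x)}|f-\lambda_t(x)|\quad\text{a.e.}
\end{equation}

\begin{definition}
Let $0<\eta<1$. A copy $B$ with $\mu(B)>0$ is $\eta$-regular on an interval if, for all $s$ in that interval,
$$\int_{\Sigma_s(B)}|f-\lambda(B)|\le\eta s\mu(B).$$
\end{definition}

If $B$ is $\eta$-regular on $(0,2]$, then $f$ cannot vanish a.e.\ on the inner or the outer half of a shell. So $B$ is then the only copy with its centre and its mass.

\begin{lemma}\label{reg}
Let $f$ be any density, and let $N_t$ be the set of $x$ for which $B_t(x)$ is not $\eta$-regular on $(0,2]$. As $t\to0$, $\mu(N_t)\to0$ and $\lambda_t\to f$ $\mu$-a.e. Both limits are uniform over all convex bodies of volume one between $\B(0,1/R)$ and $\B(0,R)$, whatever their barycentre.
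\end{lemma}

\begin{proof}
The second limit holds at every Lebesgue point where $f>0$. For the first we prove the following claim, with constants depending only on $d$ and $R$.

\emph{Let $g\ge0$ and $h=g-1$, with $\int|h|\le\eps\le c\eta$. If $f$ is replaced by $g$ and $t$ by $1$, then $|N_1|\le C\eps/\eta$.}

Write $r=r_1$, so that $|r^d-1|\le\eps$. Suppose first that $g$ is smooth and positive. Put
$$\psi(x)=\int|h(T_ux)|\,J_u(x)\,\nu(du).$$
By \eqref{cov}, $\int\psi\le\eps$.

\emph{Step 1: $\|\nabla r\|\le C\psi$.} Fix $x$, and put $q=-\nabla r(x)$ and $h_u=h(T_ux)\ge-1$. Differentiating $\int_{x+r(x)A}g=1$ gives $\int(1+h_u)(p(u)-q)\,\nu(du)=0$. Hence $q=\int h_u(p(u)-q)\,\nu(du)$. Let $u_0$ maximize $\langle q,\cdot\rangle$ on $A$, with maximum $\theta$. Then $\|q\|/R\le\theta\le1$ and
$$\theta=\int h_u\big(\langle p(u),u_0\rangle-\theta\big)\,\nu(du).$$
Let $N=\{u\in\partial A:J_u<1/(4d)\}$. Off $N$, the integrand is at most $C|h_u|J_u$. Where $h_u\ge0$, it is at most $h_u(1-\theta)\le h_uJ_u$. Where $h_u<0$, it is at most $1-\langle p(u),u_0\rangle$. Thus
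$$\theta\le C\psi(x)+\int_N\big(1-\langle p(u),u_0\rangle\big)\,\nu(du).$$
If $N\neq\emptyset$, then $\theta>1/2$ and $u_0$ lies in the cap $\{y\in A:\langle q,y\rangle\ge1-1/(4d)\}$. The divergence theorem for the field $(y-u_0)/d$ bounds the last integral by the volume of this cap. The cap misses the interior of $(1-1/(4d))A$, so its volume is at most $1/4<\theta/2$. In all cases $\theta\le2C\psi(x)$.

\emph{Step 2: shells.} Let $\tau=c\eta$. By the Hardy--Littlewood maximal inequality, all $x$ outside a set of measure $C\eps/\tau$ satisfy $\int_{\B(x,\rho)}\psi\le\tau\rho^d$ for every $\rho>0$. Fix such an $x$. Since $\|\nabla r\|^{d+1}\le C\psi$, Morrey's inequality bounds the oscillation of $r$ on $\B(x,\rho)$ by $C\tau^{1/(d+1)}\rho\le\rho/(2R)$.

If $\|y-T_ux\|\le\rho/2$, the map $x'\mapsto y-r(x')u$ therefore sends $\B(x,\rho)$ into itself and has a fixed point. So $T_u\B(x,\rho)\supset\B(T_ux,\rho/2)$, and \eqref{cov} gives
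$$\int|h(y)|\ \nu\{u:\|y-T_ux\|\le\rho/2\}\,dy\le\tau\rho^d .$$
For $0<s\le2$ take $\rho=4(R+1)s$. If $y\in\Sigma_s(B_1(x))$, the set of $u$ above contains all points of $\partial A$ within distance $s$ of $(y-x)/\|y-x\|_A$. Its $\nu$-measure is thus at least $cs^{d-1}$. Hence $\int_{\Sigma_s}|h|\le C\tau s$. Since $|\lambda_1(x)-1|\le2\eps$ and $|\Sigma_s|\le Cs$, the copy $B_1(x)$ is $\eta$-regular on $(0,2]$.

\emph{Step 3: general $g$.} Let $g_k$ be Gaussian convolutions of $g$ with $\int|g_k-g|\to0$. If $x$ is a regular centre for infinitely many $g_k$, a convergent subsequence of the radii shows that it is regular for $g$. The claim follows from Fatou's lemma.

\emph{Step 4: localization.} Let $z$ be a Lebesgue point with $f(z)>0$. Put $g(y)=f(z+(t/f(z))^{1/d}y)/f(z)$ for $\|y\|\le f(z)^{1/d}+6R$, and $g=1$ elsewhere. Then $\int|g-1|\to0$ as $t\to0$. By the claim, the proportion of $\B(z,t^{1/d})$ occupied by $N_t$ tends to zero. Integrating against $\mu(dz)$ gives $\int_{N_t}f*\chi_t\to0$, where $\chi_t$ is the uniform density on $\B(0,t^{1/d})$. Since $f*\chi_t\to f$ in $L^1$, we get $\mu(N_t)\to0$.
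\end{proof}

For $B=x+rA$ and $B'=x'+r'A$, let $\delta(B,B')=(\|x'-x\|+|r'-r|)/r$. Note that $B\triangle B'\subset\Sigma_{R\delta(B,B')}(B)$.

\begin{lemma}\label{sep}
There are $c,\eta_0>0$, depending only on $A$, with the following property. If $B$ is $\eta_0$-regular on $[s_0,1]$ and $\delta=\delta(B,B')\ge s_0$, then $\mu(B\triangle B')\ge c\mu(B)\min(\delta,1)$.
\end{lemma}

\begin{proof}
We may take $B=A$ and $B'=v+\rho A$. Put $F=(A\triangle B')\cap2A$. We claim that $|F|\ge c\min(\delta,1)$, and may assume that $|F|$ is small.

Suppose that $B'$ contains a point $z\in\partial(2A)$. With $\theta=1/(R^2+3)$, the set $\theta(A\cap B')+(1-\theta)z$ lies in $F$. Then $|F|\ge\theta^d(1-|F|)$, a contradiction. Hence $B'\subset2A$. Comparing volumes and first moments gives $|\rho^d-1|\le|F|$ and $\rho^d\|v\|\le2R|F|$, which proves the claim.

Finally, $F\subset\Sigma_s(B)$ with $s=\min(R\delta,1)$, so $\mu(F)\ge\mu(B)(|F|-\eta_0s)$.
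\end{proof}

\subsection{Regular centres}

Let $\Pi$ be a Poisson process with intensity $n\mu$, where $n\to\infty$ through real values. Let
$$\tfrac13\log n\le w\le4\log n,\qquad t=w/n,\qquad \ell=t^{1/d}/w,\qquad \gamma=\alpha_Anw^{d-1}e^{-w}.$$
Call $x$ \emph{vacant} if the interior of $B_t(x)$ misses $\Pi$. Let $E(F)$ be the event that $F$ contains a vacant point. To pass between $\Pi$ and $\aleph_n$ we use the usual coupling of processes $\Pi_\pm$ with intensities $(n\pm n^{2/3})\mu$, for which
\begin{equation}\label{depo}
\pr(\Pi_-\subset\aleph_n\subset\Pi_+)\ge1-2e^{-cn^{1/3}}.
\end{equation}

We use three parameters $M$, $K\in\mathbb N$ and $\eta$. Assertions are meant for $K$ large given $M$, then $\eta$ small, then $n$ large. We write $o_*(1)$ for a quantity with
$$\limsup_{M\to\infty}\ \limsup_{K\to\infty}\ \limsup_{\eta\to0}\ \limsup_{n\to\infty}\ |o_*(1)|=0 .$$
In this subsection, constants may depend on $M$ but not on $K$ or $\eta$.

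A copy $B$ is \emph{good} if it is $\eta$-regular on $[1/w,2]$ and $1/M\le\lambda(B)\le M$. Let $G_\tau$ be the set of $x$ for which $B_\tau(x)$ is good and is $\eta$-regular on all of $(0,2]$. By Lemma \ref{reg} and Fatou's lemma, for each fixed Borel set $F$ and uniformly in $\tau\le2t$,
\begin{equation}\label{G}
\mu(G_\tau)\ge1-o_*(1),\qquad \int_{G_\tau\cap F}\lambda_\tau\ge\mu(F)-o_*(1).
\end{equation}

Tile $\R^d$ by a grid of closed cubes of side $K\ell$. Let $\Q$ consist of the cubes $Q$ such that, for all $x\in Q$, the copy $B_t(x)$ is $\sqrt\eta$-regular on $[1/w,1]$ and $1/(2M)\le\lambda_t(x)\le2M$. Let $\Omega$ be their union. By \eqref{phi},
\begin{equation}\label{Om}
\int_\Omega\lambda_t\le1+o_*(1).
\end{equation}
In particular, $\Q$ is finite.

\begin{lemma}\label{near}
If $\mu(B\triangle B_t(x))\le K/n$ for some good copy $B$, then $x\in\Omega$. In particular, $G_t\subset\Omega$.
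\end{lemma}

\begin{proof}
We have $\mu(B)\sim t$, and Lemma \ref{sep} gives $\delta(B,B_t(x))\le CK/w$. Since $r_t$ is Lipschitz, the same bound holds for $B'=B_t(x')$, for any $x'$ in the grid cube of $x$. For $1/w\le s\le1$ we get $\Sigma_s(B')\subset\Sigma_{s+CK/w}(B)$, so
$$\int_{\Sigma_s(B')}|f-\lambda(B)|\le CK\eta st .$$
Taking $s=1$ gives $|\lambda(B')-\lambda(B)|\le CK\eta\lambda(B')$. So $B'$ is $CK\eta$-regular on $[1/w,1]$, and $CK\eta\le\sqrt\eta$.
\end{proof}

Let $Q^-$ be the cube concentric with $Q$ of side $(K-\sqrt K)\ell$. The next lemma combines the double-sum method \cite{pick} with the proof of Janson's inequality in \cite{bs}.

\begin{lemma}\label{sand}
For $Q\in\Q$ we have $\pr(E(Q))\le CK^de^{-w}$. For $\Q'\subset\Q$,
$$\prod_{Q\in\Q'}\big(1-\pr(E(Q))\big)\le\pr\Big(\bigcap_{Q\in\Q'}E(Q)^c\Big)\le\exp\Big(-\sum_{Q\in\Q'}\big(\pr(E(Q^-))-\zeta e^{-w}\big)\Big),$$
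where $\zeta=CK^{2d}(e^{-c\sqrt K}+w^de^{-cw})$. The same holds for $f\equiv1$ and any finite family of grid cubes.
\end{lemma}

\begin{proof}
The events $E(Q)$ are decreasing in $\Pi$, so the lower bound is the Harris inequality \cite[Theorem 20.4]{lp}.

Split $Q$, or $Q^-$, into $K^d$ equal cells. If the cell with centre $z$ contains a vacant point, then $\Pi$ misses $z+(1-C/w)r_t(z)A$. By regularity, this set differs from $B_t(z)$ by a mass of at most $C/n$. This gives the bound on $\pr(E(Q))$.

Now take cells of $Q^-$ and $Q'^-$, with centres $z$ and $z'$, where $Q$ and $Q'$ are $j\ge1$ grid steps apart in the maximum norm. Then $\|z-z'\|\ge j\sqrt K\ell$. By Lemma \ref{sep}, both cells contain vacant points with probability at most
$$C\exp\big(-n\mu(B_t(z)\cup B_t(z'))\big)\le C\exp\big(-w-c\min(j\sqrt K,w)\big).$$
Call $Q$ and $Q'$ neighbours if $1\le j\le Cw$. For large $C$, the events of distinct non-neighbours depend on disjoint regions. The sum of $\pr(E(Q^-)\cap E(Q'^-))$ over the neighbours $Q'$ of $Q$ is at most $\zeta e^{-w}$.

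Enumerate the events $E(Q^-)$, $Q\in\Q'$, as $E_1,E_2,\dots$. Write $\bigcap_{k<i}E_k^c=F\cap F'$, where $F'$ involves the neighbours of the $i$th cube and $F$ the other cubes. By independence and the Harris inequality,
$$\pr(E_i\mid F\cap F')\ge\pr(E_i\cap F'\mid F)\ge\pr(E_i)-\sum_{k\text{ neighbour of }i}\pr(E_i\cap E_k).$$
Multiplying the complementary probabilities gives the upper bound.
\end{proof}

\begin{lemma}\label{local}
Uniformly in $Q\in\Q$, both $\pr(E(Q))$ and $\pr(E(Q^-))$ equal $(1+o_*(1))\gamma\int_Q\lambda_t$.
\end{lemma}

\begin{proof}
We begin with constant intensity. Let $e^{-w}H(k,w)$ be the probability that a homogeneous Poisson process of intensity $w$ misses $v+\mathring A$ for some $v\in[0,k/w]^d$. Given $w$, define $n$ by $nw^{d-1}e^{-w}=1$, and take $f\equiv1$. Let $W$ be the maximal spacing of $\Pi$ in $(0,1)^d$. By Theorem \ref{jan} and \eqref{depo}, both $\pr(W<t)$ and $\pr(W\le t)$ tend to $e^{-\alpha_A}$.

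The centres $x$ with $B_t(x)\subset(0,1)^d$ form a box. The number of grid cubes that meet it, and the number contained in it, are both $(1+o(1))e^wK^{-d}$. Apply the lower bound of Lemma \ref{sand} to the first family and the upper bound to the second. This gives
\begin{equation}\label{H}
\liminf_{w\to\infty}H(K,w)\ge\alpha_AK^d,\qquad
\limsup_{w\to\infty}H(K-\sqrt K,w)\le\alpha_AK^d+CK^{2d}e^{-c\sqrt K}.
\end{equation}

Return to a general $f$. Fix $x\in Q$, and write $B=B_t(x)=x+rA$ and $\lambda=\lambda_t(x)$. Consider the copies $B'=x'+r'A$ with $x'\in Q$ and either $r'=r_t(x')$ or $|r'-r|\le r/w$. They differ from $B$ only within $\Sigma=\Sigma_{CK/w}(B)$, and
$$n\int_\Sigma|f-\lambda|\le\beta:=CK\sqrt\eta .$$
Hence $n|\mu(B')-\lambda|B'||\le\beta$. It follows that $r_-\le r_t\le r_+$ on $Q$, where $n\lambda r_\pm^d=w_\pm:=w\pm\beta$. Therefore $E_+\subset E(Q)\subset E_-$, where $E_\pm$ is the event that $\Pi$ misses $x'+r_\pm\mathring A$ for some $x'\in Q$.

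Each $E_\pm$ is the intersection of $\{\Pi\cap(B\setminus\Sigma)=\emptyset\}$ with an event determined by $\Pi\cap\Sigma$. Replace the intensity $nf$ by $n\lambda$. The first event has probability at most $e^{-w+CK}$, and this changes by a factor between $e^{-\beta}$ and $e^\beta$. The law of $\Pi\cap\Sigma$ changes by at most $\beta$ in total variation. After rescaling, we obtain
$$\pr(E_\pm)=e^{-w_\pm}H(k_\pm,w_\pm)+O(\beta e^{CK}e^{-w}),\qquad k_\pm=w_\pm K\ell/r_\pm\in[cK,CK].$$
Since $H$ increases in $k$, \eqref{H} shows that this equals
$$(1+o_*(1))\alpha_Ae^{-w}(wK\ell/r)^d=(1+o_*(1))\gamma\lambda_t(x)|Q|.$$
Now average over $x\in Q$. The same argument applies to $Q^-$.
\end{proof}

\subsection{Irregular centres}

In this subsection, constants do not depend on $M$, $K$ or $\eta$.

\begin{proposition}\label{bad}
Under (a), (b) or (c), the probability that some $x\notin\Omega$ with $B_t(x)\subset D$ is vacant is $o_*(1)\gamma$.
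\end{proposition}

\begin{proof}[Proof under (c)]
Let $N=\{x\notin\Omega:B_t(x)\subset D\}$ and $b(x)=\B(x,r_t(x)/w)$. If $x'\in b(x)\cap G_t$, then $\mu(B_t(x)\triangle B_t(x'))\le C/n$ by regularity. So, by Lemma \ref{near}, $b(x)$ misses $G_t$ for $x\in N$.

Choose a maximal disjoint family of balls $b(x_i)$ with $x_i\in N$, and put $r_i=r_t(x_i)$. Since $r_t$ is Lipschitz, the balls $\B(x_i,3r_i/w)$ cover $N$. By (c),
\begin{equation}\label{rh}
\mu(x_i+(1-s)r_iA)\ge t(1-Lds),\qquad0<s<1 .
\end{equation}
Taking $s=C/w$ shows that $\B(x_i,3r_i/w)$ contains a vacant point with probability at most $Ce^{-w}$.

Next take $s=1/(2Ld)$. For $x\in b(x_i)$, the copy $x+(1-s/2)r_t(x)A$ contains the set in \eqref{rh}, and $J_a\ge s/2$ for $a\in(1-s/2)A$. Hence $\varphi_t\ge ct/r_i^d$ on $b(x_i)$, and $\int_{b(x_i)}\varphi_t\ge ct/w^d$. But $\int_{G_t^c}\varphi_t=o_*(1)$ by \eqref{phi} and \eqref{G}. So there are $o_*(1)w^d/t$ balls, and a union bound finishes the proof.
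\end{proof}

For (a) and (b) we count circumscribed copies. Let $A'$ be a ball or, if $d=2$, a convex body with $C^2$ boundary of positive curvature. In the planar case we use the classical fact that the boundaries of two distinct copies of $A'$ have at most two common points; see \cite{iklm}. Let $Y_0,\dots,Y_d$ be iid with law $\mu$. Almost surely, at most one copy $B_Y$ of $A'$ has all these points on its boundary. Events involving $B_Y$ are understood to include its existence. Put
$$I=\big(t-(d+3)/n,\ t+(d+3)/n\big).$$

\begin{lemma}\label{slide}
Let $\G$ be a Borel family of copies of $A'$. Let $\mathcal F$ consist of the copies $B$ of $A'$ such that $t-1/n\le\mu(B)\le t$ and $\mu(B\triangle B')>(d+1)/n$ for all $B'\in\G$. The probability that the interior of some $B\in\mathcal F$ misses $\Pi$ is at most
$$Cn^{d+1}e^{-w}\,\pr\big(B_Y\notin\G,\ \mu(B_Y)\in I\big),$$
where $C$ depends only on $d$.
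\end{lemma}

\begin{proof}
Let $\Pi_0,\dots,\Pi_d$ be further independent processes with the law of $\Pi$. Fix a realization of $\Pi$ and a member of $\mathcal F$ whose interior misses it. We move this copy in $d+1$ steps, marking one boundary point at each step.

Before step $j\in\{0,\dots,d\}$ there are $j$ marked points. Choose a hyperplane that contains them and meets the interior of the current copy $B$. The copies having the same section as $B$ by this hyperplane form a continuous one-parameter family. At its two ends they exhaust the two open half-spaces, one of which has mass at least $1/2$. So we can follow the family from $B$ to the first copy $B^*$ with $\mu(B\triangle B^*)=1/n$.

With probability $1-e^{-1}$, the process $\Pi_j$ meets $B\triangle B^*$. In that case, stop the first time the boundary contains a point of $\Pi_j$ or an unmarked point of $\Pi$, and mark that point. This happens no later than $B^*$, and the interior still misses $\Pi$.

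By Fubini's theorem, the following therefore has conditional probability at least $(1-e^{-1})^{d+1}$. There is a copy outside $\G$, with mass in $I$, whose interior misses $\Pi$ and whose boundary contains $d+1$ points of $\Pi\cup\Pi_0\cup\dots\cup\Pi_d$. By the Mecke formula \cite[Theorem 4.4]{lp}, the expected number of such copies is at most
$$((d+2)n)^{d+1}e^{-w+d+3}\,\pr(B_Y\notin\G,\ \mu(B_Y)\in I).\qedhere$$
\end{proof}

Since $n^{d+1}e^{-w}t^{d-1}|I|\le C\gamma$, our aim in both remaining cases is to prove, for a suitable $\G$, that
\begin{equation}\label{goal}
\pr\big(B_Y\notin\G,\ \mu(B_Y)\in I\big)=o_*(1)\,t^{d-1}|I| .
\end{equation}

\subsubsection*{The planar case}

Let $d=2$, $|A'|=1$ and $0\in\mathring A'$, and let $p$ and $\nu$ now refer to $A'$. Substitute $y_i=x+ru_i$ with $u_i\in\partial A'$. Splitting each $dy_i$ into its tangential and normal parts gives
\begin{equation}\label{bp2}
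dy_0\,dy_1\,dy_2=(2r)^3|\Delta|\,dx\,dr\prod_i\nu(du_i),\qquad
\Delta=\det\big(p(u_1)-p(u_0),\,p(u_2)-p(u_0)\big).
\end{equation}
The map $p$ sends $\partial A'$ onto the boundary of the polar body and preserves cyclic order. So $\Delta>0$ exactly when $u_0,u_1,u_2$ are in counterclockwise order. Write $\Delta$ as the cyclic sum of the terms $\det(p(u_i),p(u_{i+1}))$, and note that $2p\,d\nu$ is the vector line element of $\partial A'$ rotated by a right angle. This gives
\begin{equation}\label{three}
\int|\Delta|\,d\nu^{\otimes3}=6\int_{\Delta>0}\det(p(u_1),p(u_2))\,d\nu^{\otimes3}
=\frac32\int\nu(du_0)\oint\det(u_2-u_0,du_2)=3 .
\end{equation}

The next bound holds for all densities. It is a continuous analogue of the count of circles through three points that enclose $k$ others \cite{cs}. Its proof parallels the local covering theorem of \cite{egs}.

\begin{lemma}\label{twelve}
We have $\pr(\mu(B_Y)\in I)\le\int_I12\tau\,d\tau$.
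\end{lemma}

\begin{proof}
Since $I$ is open, approximation in $L^1$ lets us assume that $f$ is continuous and positive. Fix $Y_0=y$ and a ray from $y$. Let $P_1,P_2$ be the open half-planes bounded by the line of the ray. Consider the copies $B$ with $y\in\partial B$ whose interior meets the ray. They are parametrized by their centres $x$, which form an open set; write $y=x+ru_0$. Put
$$\Phi(x)=\big(\mu(B\cap P_1),\ \mu(B\cap P_2)\big).$$

The map $\Phi$ is injective. Indeed, the boundaries of two such copies have at most one common point besides $y$, so they do not meet in one of the half-planes. In that half-plane the two copies overlap, hence are strictly nested, and so have different masses.

The gradient of the $i$th coordinate of $\Phi$ is
$$2r\int_{\{x+ru\in P_i\}}f(x+ru)\,(p(u)-p(u_0))\,\nu(du).$$
When $x+ru_1\in P_1$ and $x+ru_2\in P_2$, the sign of $\Delta$ is constant. By bilinearity and \eqref{bp2}, $|\det D\Phi(x)|$ is therefore the density of the centre of $B_Y$ on the event $\{Y_1\in P_1,Y_2\in P_2\}$, given $Y_0=y$.

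Change variables by $\Phi$, and allow for the exchange of $Y_1$ and $Y_2$. The conditional probability that the ray enters the triangle $Y_0Y_1Y_2$ and $\mu(B_Y)\in I$ is then at most
$$2\,\big|\{(a,b)\in\R_+^2:a+b\in I\}\big|=2\int_I\tau\,d\tau .$$
Integrate over $y$ and the direction of the ray. Since the three angles of the triangle add up to $\pi$, symmetry gives $\pi\,\pr(\mu(B_Y)\in I)\le3\cdot2\pi\cdot2\int_I\tau\,d\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bad} under (a)]
We show that the regular copies alone account for almost all of the bound in Lemma \ref{twelve}. Let $\B(0,1/(2R))\subset A'\subset\B(0,2R)$. Let $\G$ consist of the copies of $A'$ that are $\eta/2$-regular on $(0,2]$ and have $2/M\le\lambda\le M/2$.

Let $B=x+rA'\in\G$, $\lambda=\lambda(B)$ and $\tau=\mu(B)=\lambda r^2$. Letting $s\to0$ in the definition of regularity gives $\int|f(x+ru)-\lambda|\,\nu(du)\le\eta\lambda$ for almost all such $(x,r)$. Thus $\partial\tau/\partial r\le(1+\eta)2r\lambda$. By \eqref{bp2} and \eqref{three}, the density of $B_Y$ at $(x,r)$ is at least
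$$(1-C\eta)\,3(2r\lambda)^3\ge(1-C'\eta)\,12\tau\lambda\,\frac{\partial\tau}{\partial r}.$$
Use $\tau$ as a variable in place of $r$, and apply \eqref{G} to $A'$, $\eta/2$ and $M/2$. We obtain
$$\pr(B_Y\in\G,\ \mu(B_Y)\in I)\ge(1-o_*(1))\int_I12\tau\,d\tau .$$
Subtracting this from Lemma \ref{twelve} proves \eqref{goal}. By Lemma \ref{reg}, the estimate is uniform in $A'$.

It remains to return to $A$. Fix $n$, the parameters and $\rho<\infty$. Choose $A'$ so close to $A$ that:
\begin{itemize}
\item if $x+rA'\in\G$ has mass in $I$, then $x+rA$ is good, and the symmetric difference of the two has mass at most $1/n$;
\item every $B_t(x)$ with $\|x\|\le\rho$ contains a copy of $A'$ with mass at least $t-1/n$.
\end{itemize}
This is possible because the radii involved lie in a compact subset of $(0,\infty)$, and $\mu(F)\to0$ uniformly as $|F|\to0$. If $x\notin\Omega$, Lemma \ref{near} shows that the copy in the second item belongs to $\mathcal F$. By Lemma \ref{slide} and \eqref{goal}, $\pr(E(\B(0,\rho)\setminus\Omega))=o_*(1)\gamma$ uniformly in $\rho$. Let $\rho\to\infty$.
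\end{proof}

\subsubsection*{Balls}

\begin{proof}[Proof of Proposition \ref{bad} under (b)]
Take $A'=A$, and let $\G$ be the family of good balls. By Lemmas \ref{near} and \ref{slide}, it suffices to prove \eqref{goal}.

\emph{Step 1: passage to the sphere.} The map $\iota(y)=(2y,\|y\|^2-1)/(1+\|y\|^2)$ sends balls to caps of $\Sp^d$. By (b), $Z_i=\iota(Y_i)$ has a bounded density $g$. For $\xi\in\Sp^d$, let $C_\tau(\xi)=\{z:\langle z,\xi\rangle\ge h\}$ be the smallest cap of mass $\tau$ centred at $\xi$. Put $\rho=\sqrt{1-h^2}$ and $\sigma=\int g(h\xi+\rho u)\,du$, where $u$ ranges over the unit sphere of $\xi^\perp$. When $\sigma>0$, let $m_j$ be the $j$th moment of the volume of a simplex with $d+1$ independent vertices $u_i$ of density $g(h\xi+\rho u)/\sigma$. Put $m_j=0$ otherwise.

The spherical Blaschke--Petkantschin formula \cite[Theorem 4]{miles} states that, for $z_i=h\xi+\rho u_i$,
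$$dz_0\cdots dz_d=c_d\,\rho^{d^2-2}\operatorname{vol}(u_0,\dots,u_d)\,d\xi\,dh\,du_0\cdots du_d .$$
Also $d\tau=\rho^{d-2}\sigma\,|dh|$. Let $C_\pm$ be the two caps cut off by the hyperplane through the $Z_i$. For $\phi\ge0$ and $j=1,2$ it follows that
\begin{equation}\label{bp}
\E\sum_\pm\phi(C_\pm)\operatorname{vol}(Z_0,\dots,Z_d)^{j-1}
=c_d\int_0^1\!\!\int_{\Sp^d}\phi(C_\tau(\xi))\,\rho^{d(d+j-2)}\sigma^dm_j\,d\xi\,d\tau .
\end{equation}
On $\Sp^d\times I$, put $dP=d\xi\,d\tau/|I|$ and $\Lambda=t^{-d}\rho^{d^2}\sigma^dm_2$.

\emph{Step 2: $\int\Lambda\,dP\le C$.} Take $m$ points in general position on $\Sp^d$. Their $k$-set polytope \cite{evw} is the convex hull of all sums of $k$ distinct points. It lies in a ball of radius $k$, so its surface area is at most $Ck^d$.

Consider an oriented hyperplane through $d+1$ of the points, with exactly $k-1$ points on its positive side. The face of the polytope with the same normal is a translate of the simplex on these $d+1$ points. Different such hyperplanes give different facets. So these simplices have total volume at most $Ck^d$.

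Apply this to an iid sample with density $g$. Sum over $k$ with $k/m\in I$, take expectations, divide by $\binom m{d+1}$ and let $m\to\infty$. By the law of large numbers and Fatou's lemma, the left side of \eqref{bp} is at most $Ct^d|I|$ when $j=2$ and $\phi$ indicates a mass in $I$. This is the required bound.

\emph{Step 3: $m_2\ge c\,\sigma^{2(d+1)/(d-1)}$.} The moment $m_2$ is a constant multiple of the determinant of the covariance matrix of $u_0$. By Chebyshev's inequality, $u_0$ lies with probability at least $1/2$ in an open ellipsoid $\mathcal E\subset\xi^\perp$ of volume $C\sqrt{m_2}$. Since $g$ is bounded, the part of the unit sphere inside $\mathcal E$ has area at least $c\sigma$.

The affine isoperimetric inequality \cite[Section 10.5]{sch} says that a convex body $\mathcal K\subset\R^d$ with generalized Gauss curvature $\kappa$ satisfies $\int_{\partial\mathcal K}\kappa^{1/(d+1)}\le C|\mathcal K|^{(d-1)/(d+1)}$. Applied to the intersection of $\overline{\mathcal E}$ with the unit ball, it gives $\sigma\le Cm_2^{(d-1)/(2d+2)}$.

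\emph{Step 4: interpolation.} Let $N$ be the set of $(\xi,\tau)\in\Sp^d\times I$ for which $C_\tau(\xi)$ is not the image of a good ball. By $m_1\le\sqrt{m_2}$ and Step 3,
$$\rho^{d(d-1)}\sigma^dm_1\le t^{d-1}\Lambda^{1-1/d}\,\sigma\,m_2^{-(d-2)/(2d)}\le Ct^{d-1}\Lambda^{1-1/d}\sigma^{2/(d(d-1))}.$$
By \eqref{bp}, H\"older's inequality and Step 2, the probability in \eqref{goal} is at most
$$Ct^{d-1}|I|\Big(\int_N\sigma^{2/(d-1)}\,dP\Big)^{1/d}.$$
As $\sigma$ is bounded, it remains to prove two facts: $P(g(\xi)=0,\ \sigma>\eps)\to0$ for each $\eps>0$, and $P(N\cap\{g(\xi)>0\})=o_*(1)$.

\emph{Step 5: centres where $g=0$.} Because $g$ is bounded, the complement of $C_\tau(\xi)$ has area at least $c$. So the area of $C_\tau(\xi)$ is at most $C\rho^d$. At a Lebesgue point with $g(\xi)=0$, this forces $\rho^d/t\to\infty$, uniformly in $\tau\in I$. On $\{\sigma>\eps\}$, Step 3 gives $\Lambda\ge c_\eps(\rho^d/t)^d$. The first fact now follows from Step 2 and Markov's inequality.

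\emph{Step 6: centres where $g>0$.} Let $F$ be a compact subset of $\{f>0\}\cap\operatorname{supp}\mu$. The angular radius $\theta(z)$ of $C_\tau(\iota(z))$ is $2$-Lipschitz and tends to zero uniformly on $F$. For $z\in F$, this cap is the image of a ball with centre
$$\Psi(z)=\frac{z}{1-\frac12(1+\|z\|^2)(1-\cos\theta(z))}.$$
On $F$, the supremum norm and the Lipschitz constant of $\Psi-\mathrm{id}$ both tend to zero. If $\Psi(z)\in G_\tau$, the ball equals $B_\tau(\Psi(z))$ and is good. By \eqref{G}, uniformly in $\tau\in I$,
$$|\{z\in F:\Psi(z)\notin G_\tau\}|\le2^d\big(|\Psi(F)\setminus F|+|F\setminus G_\tau|\big)=o_*(1).$$
We can choose $F$ so that $\{g>0\}\setminus\iota(F)$ has arbitrarily small area. The second fact follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $W$ be the maximal spacing of $\Pi$ in $D$. Fix a compact set $F\subset D$, and consider the cubes of $\Q$ that meet $F$. For large $n$, a vacant point in one of them implies $W\ge t$. These cubes cover $G_t\cap F$. So Lemmas \ref{sand} and \ref{local} and \eqref{G} give
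$$\pr(W<t)\le\exp\big(-(\mu(F)-o_*(1))\gamma\big).$$

Conversely, if $W>t$, there is a vacant $x$ with $B_t(x)\subset D$. Either $x\notin\Omega$, or $x$ lies in a cube of $\Q$ contained in $D$. By \eqref{Om}, and \eqref{G} applied to $D^c$, we have $\int_{\Omega\cap D}\lambda_t\le\mu(D)+o_*(1)$. The same lemmas and Proposition \ref{bad} give
$$\pr(W\le t)\ge\exp\big(-(\mu(D)+o_*(1))\gamma\big)-o_*(1)\gamma .$$

The left sides do not depend on $F$, $M$, $K$ or $\eta$. So we may replace $\mu(F)$ by $\mu(D)$ and $o_*(1)$ by $o(1)$. Replacing $n$ by $n\pm n^{2/3}$, or $t$ by $t(1+1/n)$, multiplies $\gamma$ by $1+o(1)$. Hence \eqref{depo} gives, whenever $\frac12\log n\le w\le3\log n$,
\begin{equation}\label{key}
e^{-(\mu(D)+o(1))\gamma}-o(\gamma)\le\pr(nW_n\le w)\le e^{-(\mu(D)-o(1))\gamma}+n^{-3}.
\end{equation}
The upper bound holds for every density. Taking $w=b_n+x$ proves \eqref{weak}.

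\subsubsection*{Proof of \eqref{test}}

As in \cite{jan87}, we use $n_k=\lceil e^{\sqrt k}\rceil$, for which $n_{k+1}/n_k=1+(1+o(1))/(2\log n_k)$. Assume first that $\log n\le w_n\le2\log n$ for large $n$, and put $\gamma_k=n_kw_{n_k}^{d-1}e^{-w_{n_k}}$. The terms $w_n^de^{-w_n}$ are eventually non-increasing, so their sum is finite if and only if $\sum\gamma_k<\infty$.

Suppose that $\sum\gamma_k<\infty$. If $nW_n>w_n$ for some $n\in[n_k,n_{k+1}]$, then $n_kW_{n_k}>w_{n_k}-2$. By \eqref{key}, this has probability at most $C\gamma_k$, and the Borel--Cantelli lemma applies.

Suppose that $\sum\gamma_k=\infty$. Put $v_k=w_{n_k}+1$ and $t_k=v_k/n_k$. By Lemma \ref{reg}, there are a fixed $M$ and, for large $k$, sets $F_k$ with $c\le|F_k|\le C$ such that the following holds. For $x\in F_k$, the copy $B_{t_k}(x)$ lies in $D$, is $\eta_0$-regular on $(0,2]$, and has $1/M\le\lambda\le M$. Let
$$\Xi_k=v_k^d\,t_k^{-1}\,\big|\{x\in F_k:B_{t_k}(x)\cap\aleph_{n_k}=\emptyset\}\big| .$$
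Then $\E\Xi_k\sim v_k^dt_k^{-1}e^{-v_k}|F_k|\ge c\gamma_k$, and $\Xi_k>0$ implies $n_kW_{n_k}>w_{n_k}$.

Let $j\le k$ be large, and let $B=B_{t_j}(x)$ and $B'=B_{t_k}(x')$ with $x\in F_j$ and $x'\in F_k$. The probability that $B$ misses $\aleph_{n_j}$ and $B'$ misses $\aleph_{n_k}$ is at most
$$\exp\big(-v_j-v_k+n_j\mu(B\cap B')\big).$$
The pairs with $n_j\mu(B\cap B')\le1$ contribute at most $C\,\E\Xi_j\,\E\Xi_k$ to $\E(\Xi_j\Xi_k)$.

For the other pairs, $n_k/n_j<v_k\le3\sqrt k$. Hence $k\le2j$, $v_j\le v_k\le Cv_j$ and $\|x-x'\|\le Ct_j^{1/d}$. We have $2\mu(B\cap B')=t_j+t_k-\mu(B\triangle B')$. So, by Lemma \ref{sep}, the probability is at most
$$\exp\Big(-v_j-\tfrac12v_k(1-n_j/n_k)-cv_j\min\big(1,\|x-x'\|t_j^{-1/d}\big)\Big).$$
Integrating over $x'$ and $x$ bounds the contribution of these pairs by
$$C\,\frac{n_k}{n_j}\,e^{-v_k(1-n_j/n_k)/2}\,\E\Xi_j\le C(1+k-j)e^{-c\sqrt{k-j}}\,\E\Xi_j .$$
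Here we used $v_k(1-n_j/n_k)\ge c\min(k-j,\sqrt k)$, and the fact that $n_k/n_j\le C$ when $k-j\le\sqrt k$.

Thus any sum $\Xi=\Xi_m+\dots+\Xi_{m'}$ with $m$ large satisfies $\E\Xi^2\le C(\E\Xi)^2+C\,\E\Xi$. Choosing $m'$ with $\E\Xi\ge1$ gives $\pr(\Xi>0)\ge c$. So the event in \eqref{test} has positive probability. By the Hewitt--Savage law, it has probability one.

Now let $(w_n)$ be general. The convergent case shows that
\begin{equation}\label{rough}
nW_n\le2\log n\quad\text{eventually, a.s.}
\end{equation}
If $w_n\ge\log n$ eventually, replacing $w_n$ by $\min(w_n,2\log n)$ changes neither the probability in \eqref{test} nor the convergence of the series. Otherwise $w_n<\log n$ infinitely often, and the probability is one by \eqref{weak}. In this case the series diverges: either $(w_n)$ is bounded, or the terms are eventually non-increasing and exceed $1/n$ infinitely often.

\subsubsection*{Proof of \eqref{strong}}

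Let $w_n=\log n+a\log\log n$ for large $n$, with $a\ge0$. The upper limit follows from \eqref{test}. The lower limit is at most $d-1$ by \eqref{weak}.

If $a<d-1$, then \eqref{key} bounds $\pr(n_kW_{n_k}\le w_{n_k})$ by $\exp(-ck^{(d-1-a)/2})+n_k^{-3}$, which is summable. So almost surely, for large $k$ and $n_{k-1}\le n\le n_k$,
$$nW_n\ge\frac{n_{k-1}}{n_k}\,w_{n_k}\ge w_n-1 .$$
Letting $a\uparrow d-1$ completes the proof. \qed

\section{Appendix B}

\subsection{Proof of Theorem \ref{plug}}

(i) Condition (c) holds with $D=\mathring S$. By \eqref{rough}, almost surely for large $n$, every copy $B=x+rA\subset S\setminus\aleph_n$ has $r^d\le C\log n/n$. Also $|f(x)r^d-\mu(B)|\le r^d\omega_f(Rr)$. Therefore
$$n|V_n-W_n|\le C\log n\cdot\omega_f\big(C(\log n/n)^{1/d}\big)\to0\quad\text{a.s.}$$
The conclusions of Theorem \ref{main} are unchanged by such a perturbation. Finally, $\mu(\mathring S)=1$ if and only if $|\partial S|=0$.

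(ii) Let $n_k=2^{k!}$ and $\eps_k=1/(4\,k!)=\log2/(4\log n_k)$. On $[0,1]^d$ put
$$f(x)=1+\sum_{k\ge1}\eps_k\cos(2\pi n_kx_1).$$
This is a density between $1/2$ and $3/2$. The terms with $n_k\le\delta^{-1/2}$ contribute $O(\delta^{1/2})$ to $\omega_f(\delta)$, and the others contribute $O(1/\log(1/\delta))$.

By Theorem \ref{main}(c), $nW_n-b_n\deb U$. Let $n=n_k$. With probability tending to one, there is a copy $B=x+rA\subset S\setminus\aleph_n$ with $\mu(B)\ge W_n-n^{-2}$ and $\log n\le n\mu(B)\le2\log n$. Choose $x'$ within distance $1/n$ of $x$ such that $nx_1'$ is an integer. Then $x'+(r-R/n)A\subset B$.

The terms of $f$ with index below $k$ vary over $B$ by $O(n^{1/k}r)=o(\eps_k)$. Those with index above $k$ sum to $o(\eps_k)$. The $k$th term equals $\eps_k$ at $x'$, and its average over $B$ is $O(\eps_k/(nr))=o(\eps_k)$. Hence $f(x')\ge\lambda(B)+(1-o(1))\eps_k$. Since $nr^d\ge\frac23\log n$,
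$$nV_n\ge nf(x')(r-R/n)^d\ge nW_n+\tfrac16\log2-o(1).$$
So $nV_n-b_n$ cannot converge in law to $U$. \qed

\subsection{Proof of Theorem \ref{counter}}

We first construct a probability measure $\sigma$, supported in the interior of a ball $O$, and exponents $\beta_1,\beta_2$ with the following property. For small $t_1,t_2$ and $i=1,2$, there is a family of at least $ct_i^{-\beta_i}$ disjoint sets of $\sigma$-mass $t_i$. Any two sets, one from each family, are disjoint, and their union is the intersection of $\operatorname{supp}\sigma$ with a copy of $A$ contained in $O$.

For (i), let $\sigma$ be uniform on the two skew segments $\{se_1+e_3:|s|\le1\}$ and $\{se_2-e_3:|s|\le1\}$. Take one interval in each, with midpoint parameters $c_1,c_2$ and half-lengths $h_1,h_2$. Both intervals are cut out by a single ball, centred at
$$c_1e_1+c_2e_2+\tfrac14(h_1^2+c_2^2-h_2^2-c_1^2)e_3 .$$
These balls stay in a bounded set, so we can take $\beta_1=\beta_2=1$.

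For (ii), let $\sigma$ be uniform on $P_1\cup P_2$, where
\begin{align*}
P_1&=\{y:\ y_1,y_2,y_3\ge0,\ y_1+y_2+y_3\le1,\ y_j\in[4,5]\text{ for }j\ge4\},\\
P_2&=\{y:\ y_1,y_4\le10,\ y_1+y_4\ge19,\ y_j\in[4,5]\text{ for }j\ne1,4\}.
\end{align*}
Let $a_1,a_2,a_3\in[0,1]$, $z_1,z_4\in[9,10]$ and $r=z_1-a_1$. The cube of side $r$ with lowest vertex $(a_1,a_2,a_3,z_4-r,0,\dots,0)$ cuts out the sets
$$P_1\cap\{y_i\ge a_i,\ i\le3\}\qquad\text{and}\qquad P_2\cap\{y_1\le z_1,\ y_4\le z_4\}.$$
If $h_1=1-a_1-a_2-a_3>0$, the first set has mass proportional to $h_1^3$, and there are at least $ch_1^{-2}$ disjoint sets of this kind. If $h_2=z_1+z_4-19>0$, the second has mass proportional to $h_2^2$, and there are at least $ch_2^{-1}$ disjoint ones. So we can take $\beta_1=2/3$ and $\beta_2=1/2$.

In either case let $\beta=\beta_1+\beta_2$. Take $N$ iid points from $\sigma$, and let $t_i=\theta_i\log N/N$ with $0<\theta_i<\beta_i$. The number of empty sets in the $i$th family has mean tending to infinity, and variance at most its mean. Hence, with probability tending to one, $O$ contains an empty copy of mass at least $(\beta-o(1))\log N/N$.

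For (ii) put $\sigma_N=\sigma$. For (i), let $\sigma_N$ be the convolution of $\sigma$ with the uniform law on a ball so small that the last statement remains true for $\sigma_N$. This is possible because copies are closed and $\sigma$ gives no mass to spheres.

Now choose disjoint cubes $Q_k\subset D$, and integers $n_k$ with $\log(1/|Q_k|)=o(\log n_k)$. For (i), let $\eps_k=1/2$ and let $O_k\subset Q_k$ be a ball with $n_k|O_k|\to0$. For (ii), let $\eps_k=n_k^{-2}$ and let $O_k$ be the ball inscribed in $Q_k$. Put
$$p_k=(1-\eps_k)|Q_k|,\qquad N_k=\lceil p_kn_k+(p_kn_k)^{2/3}\rceil .$$
Let $\sigma_k'$ be the image of $\sigma_{N_k}$ under the positive homothety that maps $O$ onto $O_k$. On $Q_k$, let $\mu$ be $p_k\sigma_k'$ plus $\eps_k$ times Lebesgue measure. On the rest of $D$, let $\mu$ be Lebesgue measure. The density of $\mu$ is at least $1/2$ in case (i), and is positive and bounded in case (ii).

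With probability tending to one, the points of $\aleph_{n_k}$ in $O_k$ all come from the component $\sigma_k'$, and there are at most $N_k$ of them. Therefore, with probability tending to one,
$$n_kW_{n_k}\ge(\beta-o(1))\,n_kp_k\frac{\log N_k}{N_k}=(\beta-o(1))\log n_k .$$
Since $\beta=2$ in case (i) and $\beta=7/6$ in case (ii), the theorem follows. \qed

\end{document}
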